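\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Viscoelastic materials with sub-Rayleigh cracks]{Well-posedness for viscoelastic materials with cracks growing below the Rayleigh speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Kelvin--Voigt system with degenerate viscosity in a domain with prescribed growing cracks. We prove existence with no regularity of the cracks and with a possibly discontinuous viscosity. For every Lipschitz viscosity we prove uniqueness, in any dimension, when the cracks grow no faster than a sub-Rayleigh flow. In the plane this covers every Lipschitz motion of the tip that stays uniformly below the Rayleigh speed, and this threshold is sharp. We also show that uniqueness can fail for the scalar wave equation with growing cracks of finite length.
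\end{abstract}

\maketitle

\section{Introduction}

A model of dynamic fracture couples the balance of momentum away from the crack with Griffith's energy criterion for the crack itself. To use the criterion one needs to know that the history of the crack determines the displacement. This leads to the problem in which an increasing family of cracks $\Gamma_t$ is assigned in a body $\Omega\subset\R^d$.

In a Kelvin--Voigt material the solution of this problem leaves no energy for the creation of new surface \cite{DL,T}. This is the viscoelastic paradox \cite[Chapter 7]{Sl}, which also occurs for nonlinear laws \cite{CCS}. Caponi and Sapio \cite{CS} avoid it by allowing the viscosity to vanish. They consider
\begin{equation}\label{eq}
\ddot u-\dv(\CC Eu)-\dv(\Psi^2\BB E\dot u)=f\quad\text{in }\Omega\setminus\Gamma_t,\ t\in(0,T),
\end{equation}
where $Eu$ is the strain, $\CC$ and $\BB$ are the elasticity and viscosity tensors, and $\Psi=\Psi(t,x)$ is a scalar function. Their main theorem \cite[Theorem 3.1]{CS} gives a weak solution when $\Psi$ is Lipschitz in $x$ and the cracks lie on a set which locally splits $\Omega$ into two Lipschitz domains. They obtain uniqueness \cite[Theorem 5.5]{CS} if $d=2$, the crack path is $C^{2,1}$, the motion of the tip is $C^{1,1}$, its speed satisfies a bound involving a global Korn constant, and $\Psi$ is more regular and vanishes in a neighborhood of the tip.

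Similar restrictions on the cracks appear in the uniqueness theorems for $\Psi=0$ \cite{NS,DLu,C,DT} and in the later ones for materials with memory \cite{CD,Ci}. All of them use a change of variables which stops the crack, and so they need at least a Lipschitz crack \emph{velocity}. In mechanics, uniqueness up to the Rayleigh speed is known for solutions which have the classical behavior at the tip \cite{FC}, and explicit solutions are available for straight cracks in nonuniform motion \cite[Chapter 7]{F}.

Our main result is Theorem~\ref{main}, which strengthens \cite[Theorem 3.1]{CS} in two ways. First, existence holds for arbitrary closed cracks of zero volume which meet $\partial\Omega$ in a negligible set, and for every bounded $\Psi$ such that $|\Psi|$ is lower semicontinuous in $x$. Second, and this is the main point, the solution is unique in every dimension and for \emph{every} Lipschitz $\Psi$, provided that the cracks are not faster than the flow of a suitable vector field (Definition~\ref{guide}). For $d=2$ it is enough that the path is $C^{1,1}$ and that the tip has a \emph{Lipschitz} motion, uniformly below the local \emph{Rayleigh speed} $c_R$ (Theorem~\ref{ray}). Thus the tip may stop and restart infinitely often, and it may enter and leave the viscous region. To our knowledge this is new even for $\Psi=0$.

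The proof of uniqueness uses no change of variables. The difficulty is that $\dot u$ is not a test function. Two kinds of translations do produce test functions: a delay in time, because the crack grows, and an advance in time along the flow, because the crack is slower than the flow. Averages of these translations approximate $\partial_t$, but they create an error which involves potential minus kinetic energy, and so has no sign in general. We construct an average for which the frequencies where this difference can be negative do not contribute.

Two examples show that uniqueness needs more hypotheses than existence. For a straight crack whose constant speed lies between $c_R$ and the shear wave speed, every set of data has infinitely many solutions (Theorem~\ref{super}). Hence $c_R$ is the sharp threshold, and uniqueness is false under the hypotheses of \cite[Theorem 3.1]{CS}. For the scalar wave equation with arbitrary growing cracks of finite length, Dal Maso and Larsen \cite{DL} proved existence and left uniqueness undecided. We show that it fails (Theorem~\ref{scalar}).

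Section~\ref{s2} contains the hypotheses and the notion of solution. In Section~\ref{s3} we state Theorem~\ref{main} and prove its existence part, and in Section~\ref{s4} we prove uniqueness. Section~\ref{s5} relates our hypotheses to the Rayleigh speed, and Section~\ref{s6} is devoted to the two examples.

\section{Notation and Preliminary Results}\label{s2}

Let $T>0$, let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz open set, and let $\partial_D\Omega\subset\partial\Omega$ be a Borel set. We write $H$ for $L^2(\Omega;\R^m)$, whatever $m$ is, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. The symmetric parts of $\nabla v$ and of $v_1\otimes v_2$ are $Ev$ and $v_1\odot v_2$. The constant $C$ may change from line to line. Our standing assumptions on the cracks are:
\begin{itemize}
\item[(E1)] $\Gamma\subset\overline\Omega$ is closed, $\mathcal L^d(\Gamma)=0$, and $\mathcal H^{d-1}(\Gamma\cap\partial\Omega)=0$;
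\item[(E2)] the sets $\Gamma_t\subset\Gamma$, $t\in[0,T]$, are closed and increase with $t$.
\end{itemize}
Let $V$ be the space of $v\in H$ whose distributional strain in $\Omega\setminus\Gamma$ is square integrable, with $\|v\|_V^2:=\|v\|^2+\|Ev\|^2$. Replacing $\Gamma$ by $\Gamma_t$ we get closed subspaces $V_t\subset V$. By Korn's inequality, the elements of $V$ are $H^1$ near every point of $\overline\Omega\setminus\Gamma$. So they have a trace a.e.\ on $\partial\Omega$, and $V_t^D:=\{v\in V_t:v=0\text{ on }\partial_D\Omega\}$ is closed in $V$ and dense in $H$. We set
\[
\mathcal V:=\{\varphi\in L^2(0,T;V)\cap H^1(0,T;H):\varphi(t)\in V_t\text{ for a.e. }t\},
\]
and we define $\mathcal V^D$ in the same way with $V_t^D$.

The tensors $\CC(x)$ and $\BB(x)$ are bounded, measurable, symmetric, and uniformly positive definite on symmetric matrices. We assume that
\begin{equation}\label{psi}
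\Psi\text{ is a bounded Borel function and $|\Psi(t,\cdot)|$ is lower semicontinuous for a.e. }t.
\end{equation}
Then $O_t:=\{x\in\Omega\setminus\Gamma_t:\Psi(t,x)\ne0\}$ is open for a.e.\ $t$. Let $\mathcal W$ be the space of $u\in\mathcal V$ such that $E\dot u(t)\in L^2_{loc}(O_t)$ for a.e.\ $t$ and the function $\Psi E\dot u$, set equal to zero outside $O_t$, belongs to $L^2(0,T;H)$. The next lemma shows that for $\nabla\Psi\in L^\infty$ both $\mathcal W$ and $\Psi E\dot u$ are those of \cite{CS}.

\begin{lemma}\label{prod}
Fix $t$ such that $\Psi=\Psi(t)\in W^{1,\infty}(\Omega)$, and let $v\in H$. Then $\Psi v\in V_t$ if and only if $Ev\in L^2_{loc}(O_t)$ and $\Psi Ev\in H$. In this case $E(\Psi v)=\Psi Ev+\nabla\Psi\odot v$.
\end{lemma}

\begin{proof}
If $\Psi v\in V_t$, apply the product rule to $v=\Psi^{-1}(\Psi v)$ in $O_t$. Conversely, the formula holds in $\Omega\setminus\Gamma_t$ with $\Psi$ replaced by $\operatorname{sgn}(\Psi)(|\Psi|-\delta)^+$, which vanishes near $\{\Psi=0\}$. Now let $\delta\to0$, recalling that $\nabla\Psi=0$ a.e.\ on $\{\Psi=0\}$.
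\end{proof}

The data of the problem are
\[
f\in L^2(0,T;H),\quad g\in H^1(0,T;V'),\quad w\in H^2(0,T;H)\cap H^1(0,T;V_0),\quad u^0\in w(0)+V_0^D,\quad u^1\in H,
\]
and $M$ denotes the sum of their norms. Here $w$ is the Dirichlet datum, while $g$ includes the boundary tractions considered in \cite{CS}. For $u\in\mathcal W$ we define $\Lambda_u\in L^2(0,T;V')$ by
\[
\langle\Lambda_u,v\rangle:=(f,v)+\langle g,v\rangle-(\CC Eu,Ev)-(\BB\Psi E\dot u,\Psi Ev).
\]
We use the notion of solution of \cite{CS}.

\begin{definition}
A function $u\in\mathcal W$ is a \emph{weak solution} if $u-w\in\mathcal V^D$ and
\begin{equation}\label{weak}
\int_0^T\big[(\dot u,\dot\varphi)+\langle\Lambda_u,\varphi\rangle\big]dt=0\quad\text{for every $\varphi\in\mathcal V^D$ with }\varphi(0)=\varphi(T)=0.
\end{equation}
It satisfies the \emph{initial conditions} if
\begin{equation}\label{ic}
\lim_{\delta\to0^+}\frac1\delta\int_0^\delta\big(\|u(t)-u^0\|_V^2+\|\dot u(t)-u^1\|^2\big)dt=0.
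\end{equation}
\end{definition}

The following density property is a variant of \cite[Remark 2.9]{DT}.

\begin{lemma}\label{test}
A function $u\in\mathcal W$ satisfies \eqref{weak} if and only if, for every rational $r\in[0,T)$ and every $v\in V_r^D$, we have $\frac{d}{dt}(\dot u,v)=\langle\Lambda_u,v\rangle$ in $\mathcal D'(r,T)$.
\end{lemma}

\begin{proof}
The condition is \eqref{weak} for the products $\phi(t)v$ with $\phi\in C_c^\infty(r,T)$. By (E2) it extends to every real $r$. Let $\varphi$ be as in \eqref{weak}. Using cut-off functions, we may assume that it has compact support in $(0,T)$. If $\phi_\delta\in C_c^\infty(0,\delta)$ are mollifiers, then $\int\phi_\delta(\cdot-r)\varphi(r)\,dr$ is an integral of such products and converges to $\varphi$ in $\mathcal V$.
\end{proof}

When $(u,\dot u)$ is weakly continuous in $V\times H$, the energy and the total work are defined as in \cite{CS}:
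\begin{align*}
\mathcal E_u(t)&:=\tfrac12\|\dot u(t)\|^2+\tfrac12(\CC Eu(t),Eu(t)),\\
\mathcal T_u(t)&:=\int_0^t\big[(f,\dot u-\dot w)+(\CC Eu,E\dot w)+(\BB\Psi E\dot u,\Psi E\dot w)-(\dot u,\ddot w)-\langle\dot g,u-w\rangle\big]ds\\
&\qquad+\big[(\dot u,\dot w)+\langle g,u-w\rangle\big]_0^t.
\end{align*}
The energy absorbed by the crack up to time $t$ is
\[
\mathcal G_u(t):=\mathcal E_u(0)+\mathcal T_u(t)-\mathcal E_u(t)-\int_0^t(\BB\Psi E\dot u,\Psi E\dot u)\,ds.
\]

We now list the hypotheses that are used only for uniqueness:
\begin{itemize}
\item[(H1)] Korn's inequality holds in $\Omega\setminus\Gamma$, that is, $V=H^1(\Omega\setminus\Gamma;\R^d)$ with equivalent norms;
\item[(H2)] $\Psi$ is Lipschitz on $[0,T]\times\overline\Omega$;
\item[(H3)] every $t_0\in[0,T)$ has a neighborhood $I=[t_-,t_+]$, relative to $[0,T]$, with a guiding field.
\end{itemize}

\begin{definition}\label{guide}
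A \emph{guiding field} on $I$ is a bounded Lipschitz field $b\colon\R^d\to\R^d$, with Lipschitz divergence, whose flow $\{\Phi_\sigma\}_{\sigma\in\R}$ has the following properties:
\begin{itemize}
\item[(G1)] $\Phi_\sigma$ maps each of $\Omega$, $\partial_D\Omega$, and $\Gamma$ onto itself, and $|\CC\circ\Phi_\sigma-\CC|\le C|\sigma|$ a.e.\ in $\Omega$;
\item[(G2)] $\Gamma_{t'}\subset\Phi_\sigma(\Gamma_t)$ whenever $t,t'\in I$ and $0\le t'-t\le\sigma$;
\item[(G3)] there are $\theta\in(0,1)$ and $\kappa>0$ such that $\|(\nabla v)b\|^2\le\theta^2[(\CC Ev,Ev)+\kappa\|v\|^2]$ for every $v\in V$.
\end{itemize}
\end{definition}

Condition (G2) is only an inclusion: the flow need not carry one crack onto another. We shall see in Section~\ref{s5} that (G3) allows every speed below $c_R$. Hypothesis (H1) always holds in the setting of \cite{CS}.

\section{Existence and Energy--Dissipation Inequality}\label{s3}

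Here is our main result. Part (a) is proved in this section and part (b) at the end of Section~\ref{s4}.

\begin{theorem}\label{main}
Assume {\rm(E1)}, {\rm(E2)}, and \eqref{psi}.
\begin{itemize}
\item[(a)] There is a weak solution $u$ which satisfies \eqref{ic}, with $u\in C_w([0,T];V)$, $\dot u\in C_w([0,T];H)\cap H^1(0,T;(V_0^D)')$, and $(u(t),\dot u(t))\to(u^0,u^1)$ in $V\times H$ as $t\to0^+$. For every $t\in[0,T]$ we have $u(t)-w(t)\in V_t^D$ and $\mathcal G_u(t)\ge0$. Moreover, with $C$ independent of the data and of the cracks,
\begin{equation}\label{bound}
\sup_t\big(\|u(t)\|_V+\|\dot u(t)\|\big)+\|\Psi E\dot u\|_{L^2(0,T;H)}\le CM.
\end{equation}
\item[(b)] If {\rm(H1)--(H3)} hold, then $u$ is the only weak solution which satisfies \eqref{ic}. In particular, it depends linearly and continuously on the data. Furthermore, $\mathcal G_u$ is nondecreasing and $(u,\dot u)$ is strongly right continuous in $V\times H$ on $[0,T)$.
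\end{itemize}
\end{theorem}

In place of the time discretization of \cite{DL,CS} we use Galerkin spaces which grow with time, so that $\Psi$ need not be approximated. Choose pairs $(r_j,v_j)$, $j\ge1$, with $r_j\in\mathbb Q\cap[0,T)$ and $v_j\in V_{r_j}^D$, such that $(r_1,v_1)=(0,u^0-w(0))$ and $\{v_j:r_j=r\}$ is dense in $V_r^D$ for every rational $r\in[0,T)$. Put
\[
X_n(t):=\operatorname{span}\{v_j:j\le n,\ r_j\le t\}\subset V_t^D.
\]
We look for $u_n=w+y_n$, with $y_n\in H^2(0,T;V)$ and $y_n(t),\dot y_n(t)\in X_n(t)$, such that for a.e.\ $t$
\begin{equation}\label{gal}
(\ddot u_n(t),v)=\langle\Lambda_{u_n}(t),v\rangle\quad\text{for every }v\in X_n(t).
\end{equation}
We take $y_n(0)=v_1$, and as $\dot y_n(0)$ the projection in $H$ of $u^1-\dot w(0)$ onto $X_n(0)$. Thus $u_n(0)=u^0$ and $\dot u_n(0)\to u^1$ in $H$. On each of the finitely many intervals where $X_n$ is constant, \eqref{gal} is a linear system of ordinary differential equations with bounded measurable coefficients. Since $X_n$ increases, the final values on one interval are admissible initial values on the next. Hence $u_n$ exists.

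\begin{lemma}\label{conv}
We have $\mathcal G_{u_n}\equiv0$, and $u_n$ satisfies \eqref{bound}. There is a weak solution $u$, with $(u,\dot u)$ weakly continuous in $V\times H$, such that along a subsequence
\[
(u_n(t),\dot u_n(t))\rightharpoonup(u(t),\dot u(t))\text{ in $V\times H$ for every }t,\qquad\Psi E\dot u_n\rightharpoonup\Psi E\dot u\text{ in }L^2(0,T;H).
\]
\end{lemma}

\begin{proof}
Take $v=\dot u_n(t)-\dot w(t)$ in \eqref{gal}, integrate in time, and integrate by parts the terms $(\ddot u_n,\dot w)$ and $\langle g,\dot y_n\rangle$. This gives $\mathcal G_{u_n}\equiv0$. Let $M_n$ be the left-hand side of \eqref{bound} for $u_n$. Since $|\mathcal T_{u_n}|\le CM(M+M_n)$ and $\|u_n(t)\|\le\|u^0\|+T\sup\|\dot u_n\|$, we get $M_n^2\le CM(M+M_n)$, and so $M_n\le CM$.

If $r_j=0$, the functions $(\dot u_n(\cdot),v_j)$, $n\ge j$, are bounded in $H^1(0,T)$ by \eqref{gal}. These $v_j$ are dense in $H$. By the Arzel\`a--Ascoli theorem, along a subsequence $\dot u_n(t)$ converges weakly in $H$ for every $t$ to a weakly continuous function. This function is the derivative of $u(t):=\lim u_n(t)$, where the limit is weak in $H$, and hence in $V$. It follows that $u(t)-w(t)\in V_t^D$ for every $t$. Being bounded in $V$ and continuous in $H$, $u$ is weakly continuous in $V$.

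We may also assume that $\Psi E\dot u_n\rightharpoonup\zeta$ in $L^2(0,T;H)$. By Mazur's lemma there are convex combinations $p_n$ of the $\dot u_n$ such that $p_n(t)\to\dot u(t)$ and $\Psi(t)Ep_n(t)\to\zeta(t)$ in $H$ for a.e.\ $t$. By \eqref{psi}, $|\Psi(t)|$ has a positive minimum on each compact subset of $O_t$, so $Ep_n(t)\to\zeta(t)/\Psi(t)$ in $L^2_{loc}(O_t)$. Also $\zeta(t)=0$ a.e.\ outside $O_t$. Therefore $u\in\mathcal W$ and $\zeta=\Psi E\dot u$.

Passing to the limit in \eqref{gal} we obtain $\frac d{dt}(\dot u,v_j)=\langle\Lambda_u,v_j\rangle$ in $\mathcal D'(r_j,T)$ for every $j$. By density and Lemma~\ref{test}, $u$ is a weak solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(a)}]
Let $u$ be given by Lemma~\ref{conv}. Lemma~\ref{test} with $r=0$ gives $\ddot u\in L^2(0,T;(V_0^D)')$. We have $\mathcal E_{u_n}(0)\to\mathcal E_u(0)$ and $\mathcal T_{u_n}(t)\to\mathcal T_u(t)$, so \eqref{bound} and $\mathcal G_u(t)\ge0$ follow by lower semicontinuity. For the initial conditions we argue as in \cite[Section 4]{CS}. Since $\mathcal T_u$ is continuous, $\limsup_{t\to0^+}\mathcal E_u(t)\le\mathcal E_u(0)$. Hence the weak convergence of $(u(t),\dot u(t))$ to $(u^0,u^1)$ is strong, and \eqref{ic} holds.
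\end{proof}

\section{Uniqueness}\label{s4}

We proceed in three steps. We construct a kernel on the quadrant $Q:=[0,\infty)^2$, whose points are denoted by $(s,\sigma)$. We use it to define approximations $K_h$ of $\partial_t$ which satisfy a one-sided estimate. Finally we test the equation by means of $K_h$.

The first lemma prescribes both the support of a measure and a region where the real part of its Fourier transform vanishes. Its proof superposes translates of a hyperbola, a device suggested by the Jost--Lehmann--Dyson representation \cite{Dy}.

\begin{lemma}\label{kernel}
Let $\theta\in(0,1)$ and $\epsilon:=\sqrt{(1-\theta)/8}$. There are finite real measures $\rho$ and $k$ on $\R^2$, supported in $Q$, such that $\int(s+\sigma)\,d|k|<\infty$ and
\begin{itemize}
\item[(i)] $k=\partial_s\rho$, and $\int c(\sigma)\,d\rho=c(0)$ for every bounded continuous function $c$;
\item[(ii)] $m(\alpha,\beta):=\int\cos(\alpha s-\beta\sigma)\,dk\ge0$ for every $\alpha,\beta\in\R$;
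\item[(iii)] $m(\alpha,\beta)=0$ if $|\beta-\alpha|\le\theta|\alpha|+\epsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $j(x):=J_0(2\sqrt x)$, where $J_0$ is the Bessel function. Then $j(0)=1$, $xj''+j'+j=0$, and $j,j'$ are bounded on $[0,\infty)$. Put $G:=j(s\sigma)1_Q$. We have
\[
\partial_\sigma G=sj'(s\sigma)1_Q+1_{\{s>0\}}\delta_0(\sigma),\qquad\partial_s\partial_\sigma G+G=\delta_{(0,0)},
\]
and a symmetric formula for $\partial_sG$. In particular, $\int e^{-ps-q\sigma}G\,ds\,d\sigma=(1+pq)^{-1}$ for $\re p,\re q>0$.

Let $\phi\in C_c^\infty(-\epsilon,\epsilon)$ be an even probability density, and let $\omega(s):=\int e^{iys}\phi(y)\,dy$. This is a real Schwartz function with $\omega(0)=1$ and $\omega'(0)=0$. Define
\begin{align*}
\rho&:=\omega(\sigma)\big[\omega(s)G-\omega'(s)\partial_\sigma G\big],\\
k&:=\partial_s\rho=\omega(\sigma)\big[\omega(s)\partial_sG+2\omega'(s)G-\omega''(s)\partial_\sigma G\big].
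\end{align*}
These are measures on $Q$ with finite moments of every order. For $c\in C_c^\infty(\R)$,
\[
\int c(\sigma)\,d\rho=\big\langle G+\partial_s\partial_\sigma G,\ c(\sigma)\omega(\sigma)\omega(s)\big\rangle=c(0),
\]
and (i) follows by approximation.

For $\re p,\re q>0$ and $y,z\in\R$, put $q_z:=q-iz$ and $A:=1-iyq_z$, so that $1+(p-iy)q_z=A+pq_z$. Inserting the definition of $\omega$ in that of $\rho$, we find
\[
\int e^{-ps-q\sigma}dk=p\int e^{-ps-q\sigma}d\rho=\iint\frac{pA}{A+pq_z}\,\phi(y)\phi(z)\,dy\,dz.
\]
Since $\re(A\overline{q_z})=\re q$, it follows that
\begin{equation}\label{real}
\re\int e^{-ps-q\sigma}dk=\iint\frac{|A|^2\re p+|p|^2\re q}{|A+pq_z|^2}\,\phi(y)\phi(z)\,dy\,dz.
\end{equation}
As $(p,q)\to(i\alpha,-i\beta)$ the left-hand side tends to $m(\alpha,\beta)$, which proves (ii). In the same limit $A+pq_z\to1+\alpha'\beta'$, where $\alpha':=\alpha-y$ and $\beta':=\beta+z$. Under the condition in (iii), for $|y|,|z|\le\epsilon$ we have $|\beta'-\alpha'|\le\theta|\alpha'|+4\epsilon$, and so
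\[
1+\alpha'\beta'\ge1+(1-\theta)|\alpha'|^2-4\epsilon|\alpha'|\ge1-\frac{4\epsilon^2}{1-\theta}=\frac12.
\]
Hence the integrand in \eqref{real} tends to zero uniformly, and (iii) follows.
\end{proof}

Assume now (H1) and (H2), and fix a guiding field $b$ on an interval $I$. We extend $\Psi$ to $t\in\R$ as a bounded Lipschitz function. The formula
\[
U_\sigma v:=d_\sigma\,v\circ\Phi_\sigma,\qquad d_\sigma:=(\det\nabla\Phi_\sigma)^{1/2}=\exp\Big(\frac12\int_0^\sigma(\dv b)\circ\Phi_r\,dr\Big),
\]
defines a strongly continuous unitary group on $H$. Let $Z$ be its generator. Since $\Omega\setminus\Gamma$ is invariant under the flow, the chain rule and the Meyers--Serrin theorem show that $V$ lies in the domain of $Z$, with $Zv=(\nabla v)b+\frac12(\dv b)v$. After increasing $\theta<1$ and $\kappa$ in (G3), we have
\begin{equation}\label{sub}
\|Zv\|^2\le\theta^2a(v,v)\quad\text{for }v\in V,\qquad\text{where }a(v,v'):=(\CC Ev,Ev')+\kappa(v,v').
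\end{equation}
For $|\sigma|\le2$ we have $|\nabla\Phi_\sigma-\mathrm{Id}|+|\nabla d_\sigma|\le C|\sigma|$ a.e. So (H1) and (G1) give, for these $\sigma$,
\begin{equation}\label{comm}
\|EU_\sigma v-U_\sigma Ev\|\le C|\sigma|\|v\|_V,\qquad|a(U_\sigma v,U_\sigma v')-a(v,v')|\le C|\sigma|\|v\|_V\|v'\|_V.
\end{equation}

Let $\Y:=L^2(\R;H)$ and $\X:=L^2(\R;V)\cap H^1(\R;H)$, and define
\[
L(z,\varphi):=\int_\R\big[a(z,\varphi)-(\dot z,\dot\varphi)\big]dt,\qquad(T_{s,\sigma}z)(t):=U_\sigma z(t-s+\sigma).
\]
The operators $T_{s,\sigma}$ form a strongly continuous two-parameter group on $\Y$ and on $\X$. They are unitary on $\Y$, and uniformly bounded on $\X$ for $s\in\R$ and $|\sigma|\le2$.

Take $\epsilon,\rho,k,m$ from Lemma~\ref{kernel}. Fix a real Schwartz function $\chi$, with $\|\chi\|_{L^2}=1$, whose Fourier transform $\hat\chi$ is supported in $[-\epsilon,\epsilon]$. All Fourier transforms are normalized to be unitary. For $h\in(0,1)$ put
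\[
\chi_h:=\chi1_{[-1/h,1/h]},\qquad c_h(\sigma):=\int_\R\chi_h(r)\chi_h(r+\sigma)\,dr,\qquad K_hz:=\frac1h\int c_h(\sigma)\,T_{hs,h\sigma}z\,dk(s,\sigma).
\]
The function $c_h$ is continuous, $|c_h|\le1$, $c_h(\sigma)=0$ for $|h\sigma|>2$, and $c_h(0)\to1$ as $h\to0$. Thus $K_h$ maps $\Y$ into $\Y$ and $\X$ into $\X$.

\begin{lemma}\label{approx}
The operators $K_h$ have the following properties, with $C$ independent of $h$.
\begin{itemize}
\item[(i)] Let $\X_I:=\{z\in\X:z(t)\in V_t^D\text{ for a.e. }t\in I\}$. If $z\in\X_I$ vanishes outside $I$, then $K_hz\in\X_I$.
\item[(ii)] If $y\in H^1(\R;H)$, then $K_hy\to\dot y$ in $\Y$ as $h\to0$.
\item[(iii)] $\|\Psi EK_hz-K_h(\Psi Ez)\|_\Y\le C\|z\|_\X$ for every $z\in\X$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $\X_I$ is a closed subspace, it is enough to show that $T_{s,\sigma}z\in\X_I$ for $s,\sigma\ge0$. Let $t\in I$ and $t':=t-s+\sigma$. If $t'\notin I$, then $z(t')=0$. Otherwise (E2) and (G2) give $\Gamma_{t'}\subset\Gamma_{\max\{t,t'\}}\subset\Phi_\sigma(\Gamma_t)$. So $\Phi_\sigma$ maps $\Omega\setminus\Gamma_t$ into $\Omega\setminus\Gamma_{t'}$, and by (G1) $U_\sigma$ maps $V_{t'}^D$ into $V_t^D$.

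(ii) We have $\partial_s(T_{hs,h\sigma}y)=-hT_{hs,h\sigma}\dot y$. By Lemma~\ref{kernel}(i),
\[
K_hy-c_h(0)\dot y=\int c_h(\sigma)\,(T_{hs,h\sigma}\dot y-\dot y)\,d\rho,
\]
which tends to zero by dominated convergence.

(iii) By \eqref{comm} and (H2), for $s\ge0$ and $0\le h\sigma\le2$,
\[
\|\Psi ET_{hs,h\sigma}z-T_{hs,h\sigma}(\Psi Ez)\|_\Y\le Ch(s+\sigma)\|z\|_\X.
\]
It remains to divide by $h$ and integrate with respect to $|c_h|\,d|k|$.
\end{proof}

The next estimate replaces the formal identity $L(z,\dot z)=0$. The window $\chi$ plays the same role as in the wave packet proof of the sharp G{\aa}rding inequality \cite{CF}.

\begin{lemma}\label{gard}
There is $C$, independent of $h$, such that $L(z,K_hz)\ge-C\|z\|_\X^2$ for every $z\in\X$.
\end{lemma}

\begin{proof}
Put $W(r):=\chi_h(r)T_{0,hr}z$ and
\[
S:=\int\!\!\int_\R L\big(W(r),T_{hs,0}W(r+\sigma)\big)\,dr\,dk(s,\sigma).
\]
The integrand equals $\chi_h(r)\chi_h(r+\sigma)L(T_{0,hr}z,T_{0,hr}T_{hs,h\sigma}z)$, and it vanishes unless $|hr|\le1$ and $|h\sigma|\le2$. By \eqref{comm}, removing $T_{0,hr}$ from both arguments changes $L$ by at most $Ch|r|\|z\|_\X^2$. Since $\int|r\chi(r)\chi(r+\sigma)|\,dr\le\|r\chi\|_{L^2}$, we obtain
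\[
|S-hL(z,K_hz)|\le Ch\|z\|_\X^2.
\]
So it suffices to prove that $S\ge-Ch\|z\|_\X^2$.

We complexify the spaces and regard $W$ as a function of $(t,r)$, with Fourier transform $\hat W(\tau,\beta)\in V$. The second argument of $L$ in $S$ is $W(t-hs,r+\sigma)$. As $S$ is real, Plancherel's theorem gives
\[
S=\iint m(h\tau,\beta)\big[a(\hat W,\hat W)-\tau^2\|\hat W\|^2\big]d\tau\,d\beta.
\]
Consider the quadratic form $q(Y):=\iint m(h\tau,\beta)\|\hat Y\|^2d\tau\,d\beta$ on $L^2(\R^2;H)$, whose norm is at most $|k|(Q)$. From $m\ge0$ and \eqref{sub} we get
\[
S\ge\theta^{-2}q(ZW)-q(\partial_tW)=\theta^{-2}q\big(\chi_h(r)T_{0,hr}Zz\big)-q\big(\chi_h(r)T_{0,hr}\dot z\big).
\]
Let $S_0$ be the last expression with $\chi$ in place of $\chi_h$. Since $T_{0,hr}$ is unitary on $\Y$ for all $r$ and $\|\chi-\chi_h\|_{L^2}\le Ch$, we have $S\ge S_0-Ch\|z\|_\X^2$.

Write $Z=i\Xi$ with $\Xi$ self-adjoint. For $y\in\Y$, the Fourier transform of $\chi(r)T_{0,hr}y$ is $\hat\chi(\beta-h\tau-h\Xi)\hat y(\tau)$. If $\mu_\tau$ is the spectral measure of $\Xi$ associated with the vector $\hat z(\tau)$, then
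\[
S_0=\iiint m(h\tau,\beta)\,|\hat\chi(\beta-h\tau-h\xi)|^2\,(\theta^{-2}\xi^2-\tau^2)\,d\mu_\tau(\xi)\,d\beta\,d\tau.
\]
Suppose that the last factor is negative and the middle one is not zero. Then $|\xi|<\theta|\tau|$ and $|\beta-h\tau|\le\theta|h\tau|+\epsilon$, so $m(h\tau,\beta)=0$ by Lemma~\ref{kernel}(iii). Hence the integrand is nonnegative and $S_0\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(b)}]
Let $u$ be the difference of two weak solutions which satisfy \eqref{ic}. It is a weak solution with zero data, and we extend it by zero to $t<0$. Put $\zeta:=\Psi E\dot u$. In the sense of distributions on $(-\infty,T)\times(\Omega\setminus\Gamma)$,
\begin{equation}\label{der}
\partial_t(\Psi Eu)-\dot\Psi Eu=E(\Psi\dot u)-\nabla\Psi\odot\dot u=\zeta.
\end{equation}
The first equality is clear for smooth $\Psi$. It follows for Lipschitz $\Psi$ by mollification, because $Eu$ and $\dot u$ are square integrable. The second equality is Lemma~\ref{prod}.

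Let $t_0$ be the largest time such that $u=0$ on $[0,t_0]$, and suppose that $t_0<T$. Take $I=[t_-,t_+]$ and $b$ from (H3); then $t_+>t_0$. For $n\ge3$ set
\[
\eta(t):=\big((t_+-t)^+\big)^n,\qquad z:=\eta u,\qquad F:=2\dot\eta\dot u+(\ddot\eta+\kappa\eta)u.
\]
The functions $z$ and $\dot\eta u$ belong to $\X_I$ and vanish outside $I$. The constants below do not depend on $n$ or $h$.

Given $\varphi\in\X_I$, we use $\min\{(t-t_-)^+/\delta,1\}\,\eta\varphi$ in \eqref{weak} and let $\delta\to0$. The term $\delta^{-1}\int_{t_-}^{t_-+\delta}(\dot u,\eta\varphi)\,dt$ tends to zero, because either $t_-<t_0$, or $t_-=0$ and \eqref{ic} applies. Writing $\eta\dot u=\dot z-\dot\eta u$ and integrating $(\dot\eta u,\dot\varphi)$ by parts, we get
\[
L(z,\varphi)+(\BB\eta\zeta,\Psi E\varphi)_\Y=(F,\varphi)_\Y.
\]
By Lemma~\ref{approx}(i) we may choose $\varphi=\varphi_h:=K_hz-\dot\eta u$. This gives
\begin{equation}\label{id}
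L(z,\dot\eta u)+(F,\varphi_h)_\Y=L(z,K_hz)+(\BB\eta\zeta,\Psi E\varphi_h)_\Y.
\end{equation}
By \eqref{der}, $\Psi Ez$ belongs to $H^1(\R;H)$ and has derivative $\eta\zeta+\dot\eta\Psi Eu+\dot\Psi Ez$. So Lemma~\ref{approx}(ii) and (iii) yield
\[
\varphi_h\to\eta\dot u\text{ in }\Y,\qquad\limsup_{h\to0}\|\Psi E\varphi_h-\eta\zeta\|_\Y\le C\|z\|_\X.
\]
By the coercivity of $\BB$ and Young's inequality, the lower limit of the last term in \eqref{id} is at least $-C\|z\|_\X^2$. Together with Lemma~\ref{gard}, this proves
\begin{equation}\label{ineq}
L(z,\dot\eta u)+(F,\eta\dot u)_\Y\ge-C\|z\|_\X^2.
\end{equation}

Put $N:=a(u,u)+\|\dot u\|^2$. Expanding the left-hand side of \eqref{ineq}, we find that it equals
\[
\int_I\Big[\eta\dot\eta N+\kappa\eta^2(u,\dot u)-\frac12\frac d{dt}\big(\dot\eta^2\|u\|^2\big)\Big]dt,
\]
and the last term has integral zero. An integration by parts gives $\|\dot z\|_\Y^2=\int_I(\eta^2\|\dot u\|^2-\eta\ddot\eta\|u\|^2)\,dt$. Since $\ddot\eta\ge0$, we deduce that $\|z\|_\X^2\le C\int_I\eta^2N\,dt$. Finally $-\eta\dot\eta\ge n\eta^2/T$ on $I$. Therefore \eqref{ineq} implies
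\[
\frac nT\int_I\eta^2N\,dt\le C\int_I\eta^2N\,dt.
\]
For $n>CT$ we obtain $u=0$ on $I$, against the definition of $t_0$. This proves uniqueness, and continuous dependence follows from \eqref{bound}.

Now let $u$ be the solution with general data, and let $r\in(0,T)$. Part (a), applied on $[r,T]$, gives a solution with initial values $(u(r),\dot u(r))$. We join it to $u|_{[0,r]}$. The resulting function has weakly continuous velocity, so it is a weak solution by Lemma~\ref{test}, and hence it is equal to $u$. The conclusions of (a) on $[r,T]$ then say that $\mathcal G_u(t)\ge\mathcal G_u(r)$ for $t\ge r$ and that $(u,\dot u)$ is right continuous at $r$.
\end{proof}

\section{Cracks Slower than Rayleigh Waves}\label{s5}

Let $d=2$ and let $\CC$ be Lipschitz. Let $\Gamma$ be a simple $C^{1,1}$ curve, with arc-length parametrization $\gamma\colon[0,\ell]\to\overline\Omega$, which meets $\partial\Omega$ only at its endpoints and divides $\Omega$ into two Lipschitz open sets. For $x\in\Gamma\cap\Omega$, let $e$ be the unit tangent at $x$ and let $\Pi$ be a half-plane bounded by $\R e$. The \emph{Rayleigh speed} $c_R(x)$ is the largest constant such that
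\begin{equation}\label{cR}
c_R(x)^2\int_\Pi|(\nabla v)e|^2dy\le\int_\Pi\CC(x)Ev\cdot Ev\,dy\quad\text{for every }v\in H^1(\Pi;\R^2).
\end{equation}
It is positive by Korn's inequality, and the map $y\mapsto-y$ shows that it is the same for the two half-planes. Rotating $\Pi$ to a fixed position, we see that it is continuous in $x$.

Suppose that $\CC\xi=\lambda(\operatorname{tr}\xi)\mathrm{Id}+2\mu\xi$ with $\lambda,\mu>0$. For $0<c<c_S:=\sqrt\mu$ set
\begin{equation}\label{D}
\alpha_1:=\sqrt{1-\frac{c^2}{\lambda+2\mu}},\qquad\alpha_2:=\sqrt{1-\frac{c^2}\mu},\qquad D(c):=4\alpha_1\alpha_2-(1+\alpha_2^2)^2.
\end{equation}
We recall some classical facts (see \cite[Chapter 5]{A}, and \cite{BJK} for the spectral point of view). The function $D$ has exactly one zero in $(0,c_S)$, and it is positive before this zero and negative after it. At tangential wave number $k\ne0$, the Lam\'e operator on the traction-free half-plane has essential spectrum $[c_S^2k^2,\infty)$, and a number $c^2k^2$ below it is an eigenvalue if and only if $D(c)=0$. Thus, by a Fourier transform along $e$, the constant in \eqref{cR} is the zero of $D$, which is the usual speed of Rayleigh waves.

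\begin{theorem}\label{ray}
Let $\Gamma$ and $\CC$ be as at the beginning of this section, and let $\Gamma_t=\gamma([0,l(t)])$, where $l\colon[0,T]\to(0,\ell)$ is Lipschitz. Assume that for some $\theta_0<1$
\[
0\le\dot l(t)\le\theta_0\,c_R(\gamma(l(t)))\quad\text{for a.e. }t.
\]
Then {\rm(H1)} and {\rm(H3)} hold. Hence all the conclusions of Theorem~\ref{main} hold for every Lipschitz $\Psi$.
\end{theorem}

\begin{proof}
Korn's inequality on the two sides of $\Gamma$ gives (H1). Fix $t_0$, and choose coordinates in which $\gamma(l(t_0))=0$ and $\gamma'(l(t_0))=e_1$. In a small ball $B_\delta\subset\Omega$ centered at $0$, the curve is a graph $x_2=\psi(x_1)$ with $\psi\in C^{1,1}$ and $\psi(0)=\psi'(0)=0$. Fix $c$ with $\theta_0c_R(0)<c<c_R(0)$, and $\vartheta\in C_c^\infty(B_\delta;[0,1])$ equal to $1$ near $0$. Define
\[
b(x):=c\,\vartheta(x)\,(1,\psi'(x_1)).
\]
Both $b$ and $\dv b=c\nabla\vartheta\cdot(1,\psi')$ are Lipschitz, and $b$ is tangent to $\Gamma$. So (G1) holds.

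The arcs $\Phi_\sigma(\Gamma_t)$ increase with $\sigma$. Near $0$ the flow increases $x_1$ at rate $c$, while for $t$ near $t_0$ the abscissa of the tip increases at rate at most $\dot l\le c$. Hence (G2) holds on a small neighborhood $I$ of $t_0$.

Given $v\in V$, put $\tilde v(y):=(\vartheta v)(y_1,y_2+\psi(y_1))$. This change of variables preserves area, and $\tilde v$ is $H^1$ on both half-planes $\{\pm y_2>0\}$. At corresponding points,
\[
|c\,\partial_1\tilde v-(\nabla v)b|\le C_\delta|v|,\qquad|E\tilde v-\vartheta Ev|\le C\delta|\nabla v|+C_\delta|v|,
\]
with $C$ independent of $\delta$. We apply \eqref{cR} to $\tilde v$ on both half-planes and use $|\CC-\CC(0)|\le C\delta$ in $B_\delta$. This gives
\[
\|(\nabla v)b\|\le\frac c{c_R(0)}(\CC Ev,Ev)^{1/2}+C\delta\|\nabla v\|+C_\delta\|v\|.
\]
For small $\delta$, (G3) follows from (H1) and Young's inequality.
\end{proof}

\begin{remark}
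The speed condition of \cite[Theorem 5.5]{CS} is $\dot l^2<\lambda_1/C_K$, where $\lambda_1$ is the ellipticity constant of $\CC$ and $\|\nabla v\|^2\le C_K\|v\|_V^2$ on $V$. A blow-up of this inequality at $x\in\Gamma\cap\Omega$ gives $\lambda_1/C_K\le c_R(x)^2$, so that condition implies ours. The regularity of $\CC$ is not listed in that theorem, but Lipschitz continuity along the change of variables is needed in its proof, to verify the condition called (U8).
\end{remark}

\begin{remark}
In dimension three the front may be rough. Let $\Omega$ be the unit ball, let $\Gamma=\overline\Omega\cap\{x_3=0\}$, and let $\CC$ be constant and isotropic. In polar coordinates on $\Gamma$, let $\Gamma_t=\{r\le R(t,\phi)\}$, where $R$ is continuous with values in $(0,1)$ and $0\le R(t',\phi)-R(t,\phi)\le c(t'-t)$ for $t<t'$, with $c<c_R$. Put $x':=(x_1,x_2,0)$ and $b:=c\,\vartheta\,x'/|x'|$, where $\vartheta\in C_c^\infty(\Omega\setminus\{x'=0\};[0,1])$ equals $1$ on the annulus $\{\min R\le r\le\max R\}\subset\Gamma$. Then (G1) and (G2) are clear. On each half-space $\{\pm x_3>0\}$ we have $c_R^2\int(|\partial_1v|^2+|\partial_2v|^2)\le\int\CC Ev\cdot Ev$, since each tangential Fourier mode splits into a plane and an antiplane part and $c_R<c_S$. Applying this to $\vartheta v$ gives (G3).
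\end{remark}

\begin{remark}
Theorems~\ref{main} and~\ref{ray} also hold for scalar $u$, with $\nabla$ in place of $E$ in all definitions and proofs. For the Laplacian the constant in \eqref{cR} is $1$.
\end{remark}

\section{Two Growing Cracks for Which Uniqueness Fails}\label{s6}

In the first example $\Omega=(-1,1)^2$, $\partial_D\Omega=\emptyset$, $\Gamma=[-1,1]\times\{0\}$, and $\Gamma_t=[-1,ct]\times\{0\}$ with $cT<1$. The tensors $\BB=\CC$ are constant and isotropic, and $\Psi$ is any Lipschitz function which vanishes at the tip $(ct,0)$, for instance $\Psi=0$. We use the classical opening mode field, whose energy flux is known to change sign at $c_R$ (see \cite{F,Sl}). What we add is only its comparison with the solution of Theorem~\ref{main}(a).

\begin{theorem}\label{super}
If $c_R<c<c_S$, then for every choice of the data there are infinitely many weak solutions which satisfy \eqref{ic} and have bounded energy.
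\end{theorem}

\begin{proof}
With the notation \eqref{D}, let $z_j:=x_1+i\alpha_jx_2$. Using principal roots, define $U=(U_1,U_2)$ outside the negative $x_1$-axis by
\[
U_1:=\re\big[(1+\alpha_2^2)z_1^{1/2}-2\alpha_1\alpha_2z_2^{1/2}\big],\qquad U_2:=\alpha_1\im\big[2z_2^{1/2}-(1+\alpha_2^2)z_1^{1/2}\big].
\]
The part of $U$ containing $z_1$ is curl free, the part containing $z_2$ is divergence free, and $\Delta z_j^{1/2}=(1-\alpha_j^2)\partial_1^2z_j^{1/2}$. So $\Sigma:=\CC EU$ satisfies $\dv\Sigma=c^2\partial_1^2U$. Moreover
\[
\Sigma_{12}=\mu\alpha_1(1+\alpha_2^2)\im\big[z_2^{-1/2}-z_1^{-1/2}\big],\qquad\Sigma_{22}=\frac\mu2\re\big[4\alpha_1\alpha_2z_2^{-1/2}-(1+\alpha_2^2)^2z_1^{-1/2}\big],
\]
and both vanish on the two sides of the negative axis.

Put $u(t,x):=U(x-cte_1)$ and $P:=\Psi^2\CC E\dot u$, and let $r$ be the distance from the tip. Since $|\Psi|\le Cr$,
\[
|\dot u|+|\nabla u|+|\Psi E\dot u|+|\dv P|\le Cr^{-1/2},\qquad|P|\le Cr^{1/2}.
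\]
Also $Pe_2=-c\Psi^2\partial_1\Sigma e_2=0$ on the faces of $\Gamma_t$. Thus $u\in\mathcal W$, and $(u,\dot u)$ is continuous in $V\times H$. We take as data its initial values and
\[
w:=0,\qquad f:=-\dv P,\qquad\langle g,v\rangle:=\int_{\partial\Omega}(\CC Eu+P)\nu\cdot v\,d\mathcal H^1,
\]
where $\nu$ is the outer normal. These are admissible, because the tip stays away from $\partial\Omega$. Integration by parts gives \eqref{weak} for test functions which vanish near the tip. If we cut off a general $\varphi$ at distance $\delta$ from the tip, the terms with derivatives of the cut-off are bounded by
\[
\frac C\delta\int_0^T\!\!\int_{\{r<2\delta\}}r^{-1/2}|\varphi|\,dx\,dt\le C\delta^{1/4}\int_0^T\|\varphi(t)\|_{L^8(\Omega)}\,dt.
\]
This tends to zero by the Sobolev embedding, so $u$ is a weak solution.

We now compute $\mathcal G_u$. Since $|P||\dot u|$ is bounded, we have $(f,\dot u)+\int_{\partial\Omega}P\nu\cdot\dot u\,d\mathcal H^1=\int_\Omega P\cdot E\dot u\,dx$, and the viscous terms cancel. Fix $0<a<1-cT$. Multiply $\ddot u=\dv(\CC Eu)$ by $\dot u$, integrate outside the moving rectangle $cte_1+(-a,a)\times(-\delta,\delta)$, and let $\delta\to0$. The flux through the vertical sides tends to zero. As $\Sigma e_2\cdot\partial_1U$ is odd in $x_2$, we get
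\[
\mathcal G_u(t)=-2ct\lim_{\delta\to0^+}\int_{-a}^a(\Sigma_{12}\partial_1U_1+\Sigma_{22}\partial_1U_2)(x_1,\delta)\,dx_1.
\]
For $j,k\in\{1,2\}$ let $A:=z_j^{-1/2}$ and $B:=z_k^{-1/2}$ on the line $x_2=\delta$. Then $2\re A\im B=\im(AB)+\im(\overline AB)$, and the last term is odd in $x_1$. Moving the path of integration to the upper semicircle of the complex $x_1$-plane, we see that $\int_{-a}^aAB\,dx_1\to-i\pi$. Hence $\int_{-a}^a\re A\im B\,dx_1\to-\pi/2$ for all $j,k$. The two coefficients of $\Sigma_{12}$ add up to $0$, those of $\Sigma_{22}$ to $\mu D(c)/2$, and those of $\partial_1U_2$ to $\alpha_1c^2/(2\mu)$. Therefore
\[
\mathcal G_u(t)=\frac\pi4\,\alpha_1c^3D(c)\,t<0\quad\text{for }t>0.
\]
So $u$ differs from the solution given by Theorem~\ref{main}(a) for the same data. Their difference is a nonzero solution with zero data and bounded energy, and its multiples can be added to any solution.
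\end{proof}

For the same cracks, Theorem~\ref{ray} gives uniqueness when $c<c_R$. We do not decide the cases $c=c_R$ and $c\ge c_S$.

The second example concerns the antiplane equation $\ddot u-\Delta u=0$. The energy comes out of a point through infinitely many scales in finite time, in the spirit of Depauw's example for the transport equation \cite{De}. Here it passes along a chain of resonant oscillators, in which squares act as masses and thin strips as springs.

\begin{theorem}\label{scalar}
Let $\Omega=(-3,3)^2$ and $\partial_D\Omega=\partial\Omega$. There are $T>1$ and increasing compact sets $\Gamma_t\subset\Omega$, with $\mathcal H^1(\Gamma_T)<\infty$, for which the scalar wave equation with zero data has a weak solution $u$ such that $u(t)=0$ for $t\le1$ and $\mathcal E_u(t)=\frac12$ for $t>1$.
\end{theorem}

\begin{proof}
\emph{Step 1: the cracks.} For $n\ge1$ define $\varrho_n$ by $\frac{1+\varrho_n}{1-\varrho_n}=(1+2^{-n})^2$, so that $2^{-n-1}\le\varrho_n<2^{-n}$. Let $r_1:=1$, $k_0:=0$, and
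\[
r_{n+1}:=\varrho_nr_n,\qquad\omega_n:=r_n^{-1/2},\qquad k_n:=\varrho_n^2r_n,\qquad k_n^*:=r_n-k_n-k_{n-1}\in(r_n/4,r_n).
\]
With $h_n:=r_{n+1}/2$, consider the pairwise disjoint rectangles
\begin{gather*}
Q_n:=(r_n,2r_n)\times(h_n,h_n+r_n),\qquad S_n^*:=(r_n,r_n+k_n^*h_n)\times(0,h_n),\\
S_n:=(2r_{n+1},r_n)\times\big(h_n,h_n+k_n(r_n-2r_{n+1})\big).
\end{gather*}
The strip $S_n$ joins the square $Q_n$ to $Q_{n+1}$, and $S_n^*$ joins $Q_n$ to $\Omega^-:=\Omega\cap\{x_2<0\}$. Their ratios of width to length are $k_n$ and $k_n^*$. We call their short sides \emph{ends}. Let $\Gamma_0$ be the closure of the set obtained by removing all ends from the union of the boundaries of these rectangles. Set
\[
\tau_n:=\frac{2^n\pi}{\omega_n\sqrt{1-\varrho_n}},\qquad t_n:=1+\sum_{j\ge n}\tau_j,\qquad T:=t_1.
\]
The series converges because $r_n\le2^{-n(n-1)/2}$. Let $\Gamma_t$ be the union of $\Gamma_0$ and of the ends of $S_n$ and $S_n^*$ for all $n$ with $t_n\le t$. These sets are compact and increasing, and they have finite length. On $[t_{n+1},t_n)$ the crack is constant, and the strips still attached are those of index at most $n$.

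\emph{Step 2: transfer of energy.} Let $\phi_n:=r_n^{-1}1_{Q_n}$. We measure a state $(u,\dot u)$ by the energy seminorm $(\|\nabla u\|^2+\|\dot u\|^2)^{1/2}$. We claim that, for $n\ge2$, the solution in the fixed domain $\Omega\setminus\Gamma_{t_{n+1}}$ with state $(0,\phi_{n+1})$ at time $t_{n+1}$ is within $C2^{-n}$ of $(0,\phi_n)$ at time $t_n$.

Let $X,Y$ solve
\begin{equation}\label{ode}
r_n^2\ddot X+(k_{n-1}+k_n^*)X+k_n(X-Y)=0,\qquad r_{n+1}^2\ddot Y+k_n(Y-X)=0,
\end{equation}
with $X=Y=\dot X=0$ and $\dot Y=1/r_{n+1}$ at $t_{n+1}$. The functions $r_{n+1}Y\pm r_nX$ are harmonic oscillations of frequencies $\omega_n\sqrt{1\mp\varrho_n}$. In time $\tau_n$ their phases advance by $2^n\pi$ and $(2^n+1)\pi$, respectively. Hence $X=Y=\dot Y=0$ and $\dot X=1/r_n$ at $t_n$.

Let $S:=S_{n-1}\cup S_n\cup S_n^*$. Define $z(t)\in V^D_{t_{n+1}}$ as $X(t)$ on $Q_n$, $Y(t)$ on $Q_{n+1}$, zero outside $Q_n\cup Q_{n+1}\cup S$, and by affine interpolation along the three strips. We write $\lesssim$ for inequalities which hold up to a factor $C^n$. Up to such factors, these strips have length $r_n$ and width $r_n^2$. Moreover $|\partial_t^jz|\lesssim\omega_n^jr_n^{-1/2}$ for $j=0,1,2$, and so
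\begin{equation}\label{strip}
\|\dot z\|_{L^2(S)}+\omega_n^{-1}\|\ddot z\|_{L^2(S)}\lesssim r_n^{1/2}.
\end{equation}

Let $v\in V^D_{t_{n+1}}$. On each strip, $\int\nabla z\cdot\nabla v$ is the product of the ratio of width to length, the difference of the values of $z$ at the two ends, and the difference of the means of $v$ on them. We use the trace embedding of $H^1$ into $L^8$ of the boundary, together with Poincar\'e's inequality and scaling. It shows that the mean of $v$ on an end of length $\delta$ differs by at most $C\delta^{-1/8}\|\nabla v\|\lesssim r_n^{-1/4}\|\nabla v\|$ from the mean of $v$ on the adjacent square, or from $0$ if the end lies on $\partial\Omega^-$. After these replacements, the terms with the means on $Q_n$ and $Q_{n+1}$ cancel by \eqref{ode}. We are left with
\[
(\ddot z,v)+(\nabla z,\nabla v)=(F,v)+\langle G,v\rangle,\qquad F:=\ddot z1_S-\frac{k_{n-1}X}{r_{n-1}}\phi_{n-1}.
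\]
Here $G$ collects the errors in the means. It is linear in $(X,Y)$, and $\|G\|_*+\omega_n^{-1}\|\dot G\|_*\lesssim r_n^{1/4}$, where $\|\cdot\|_*$ is the norm dual to $\|\nabla v\|$.

Since $|X|\le C\omega_n$, the second term of $F$ has norm $\varrho_{n-1}^2|X|\le C4^{-n}\omega_n$. Recall \eqref{strip} and that $\omega_n\tau_n\le C2^n$. By the energy estimate in a fixed domain, the distance between $(z,\dot z)$ and the exact solution is at most
\[
C\Big(\|\dot z(t_{n+1})\|_{L^2(S)}+\sup_t\|G\|_*+\int_{t_{n+1}}^{t_n}\big(\|F\|+\|\dot G\|_*\big)dt\Big)\le C2^{-n}+C^nr_n^{1/4}\le C2^{-n}.
\]
At time $t_n$ we have $z=0$, and $\dot z=\phi_n$ outside $S$. So the claim follows from \eqref{strip}.

\emph{Step 3: the solution.} Let $u_n$ be zero before $t_n$ and have state $(0,\phi_n)$ at $t_n$. Continue it up to time $T$ by solving the wave equation in the finitely many successive fixed domains. This evolution preserves the energy seminorm. By Step 2, the states of $u_{n+1}$ and $u_n$ differ by at most $C2^{-n}$ on $[t_n,T]$. Hence $u_n$ converges in $\mathcal V$ to a function $u\in\mathcal V^D$, and the states converge locally uniformly on $(1,T]$. We have $u=0$ on $[0,1]$ and $\mathcal E_u=\frac12$ on $(1,T]$. Also $\|\dot u(t_n)-\phi_n\|\le C2^{-n}$, so $\dot u(t_n)\rightharpoonup0$ in $H$.

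Let $v\in V_r^D$. On $(\max\{r,1\},T)$ the function $(\dot u,v)$ is Lipschitz, with derivative $-(\nabla u,\nabla v)$. If $r<1$, it tends to zero as $t\to1^+$, because it does so along $t_n$. So the same equation holds on all of $(r,T)$. By Lemma~\ref{test}, $u$ is a weak solution.
\end{proof}

\end{document}
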